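\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teo*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem*{hyp}{Standing Hypotheses}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
\newcommand{\CC}{\mathbf{C}}

\title[The Jordan property without the Classification]
{Boosting the Jordan property without the classification of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera and Turull showed that the members of a subgroup-closed set of
finite groups have $d$-generated abelian subgroups of bounded index, provided
that this holds for the members of order $p^\alpha q^\beta$ with a normal Sylow
$q$-subgroup. Their argument depends on the Classification of Finite Simple
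Groups. We give a short proof of the same theorem from Sylow theory, the
transfer, and a counting argument in the manner of Jordan.
\end{abstract}

\maketitle

\section{Introduction}

In 1878, C. Jordan \cite{jordan} found that finite complex linear groups of a
given degree are close to being abelian.

\begin{teo*}[C. Jordan]
Every finite subgroup of $\GL(d,\CC)$ contains an abelian subgroup whose index
is bounded in terms of $d$ alone.
\end{teo*}

Being diagonalizable, the abelian subgroup is \emph{$d$-generated}, that is, it
has a generating set with at most $d$ elements. I. Mundet i Riera and A. Turull
\cite{MT} gave a criterion for reaching the same conclusion when no linear
representation is available. We use their terminology.

\begin{definition*}
A set $\mathcal C$ of finite groups has the \emph{Jordan property}
$\mathcal J(C,d)$ when each of its members contains a $d$-generated abelian
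subgroup of index at most $C$.
\end{definition*}

Write $\mathcal T(\mathcal C)$ for the set of those members of $\mathcal C$ that
factor as $PQ$, with $P$ a Sylow $p$-subgroup and $Q$ a normal Sylow
$q$-subgroup, for some primes $p$ and $q$. Either factor may be trivial, so all
members of prime power order belong to $\mathcal T(\mathcal C)$. The purpose of
this paper is to give an elementary proof of the criterion
(see Theorem \ref{te:main}).

\begin{teo*}[Mundet i Riera and Turull]
Suppose that $\mathcal C$ is a subgroup-closed set of finite groups and that
$\mathcal T(\mathcal C)$ has the property $\mathcal J(M,d)$, for some positive
integers $M$ and $d$. Then $\mathcal C$ has the property $\mathcal J(C_0,d)$,
with $C_0$ depending only on $M$ and $d$.
\end{teo*}

The proof in \cite{MT} treats the layer of a group and its centralizer
separately. It relies on the Classification of Finite Simple Groups, on the
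subgroup structure of the groups of Lie type, and on the Feit--Thompson theorem.
B. Csik\'os, L. Pyber and E. Szab\'o found a similar criterion independently.
In \cite[\S 3]{CPS} they prove a variant for nilpotent subgroups, starting from
Shalev's description of the groups of bounded rank, which also rests on the
Classification. The theorem above is used in \cite{M1} to extend Jordan's theorem
to smooth actions on acyclic manifolds, on integral homology spheres, and on
compact connected manifolds of nonzero Euler characteristic. Both \cite{CPS} and
\cite[\S 2]{M2} ask whether results of this kind can be obtained without the
Classification. We know of no earlier proof of the theorem that avoids it. The
nilpotent variant is not considered here.

Simple groups play no part in our proof. We show that the $n$-th powers in a
group $G\in\mathcal C$ commute, for some bounded $n$. By a counting argument
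(Lemma \ref{le:counting}) and an easy extension step (Lemma \ref{le:derived}),
it is enough to know this for the centralizers $\C_G(z)$ of the elements
$z\in G'$ of large order. We then show that the passage from $G$ to such a
centralizer can be repeated only a bounded number of times
(Lemma \ref{le:chains}), and the theorem follows by induction.

The plan of inducting on centralizers and ending with an equation in unit
fractions is that of Jordan's original proof, as explained by E. Breuillard
\cite{breuillard}, and Lemma \ref{le:fractions} comes from there. Jordan inducts
on the dimension. Our main new step is Lemma \ref{le:chains}, which supplies a
substitute for the dimension. The attention paid to the groups
$\N_G(A)/\C_G(A)$, for $A$ abelian, is suggested by H. Zassenhaus's theorem
\cite{zassenhaus} that $G$ is abelian if they are all trivial. In
Lemma \ref{le:counting}, the equivalence relation imitates the familiar
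partition of a group with abelian centralizers, and the congruence is modelled
on those of Sylow and of K. S. Brown \cite{brown}. Lemma \ref{le:local}(3) and
the first half of the proof of Lemma \ref{le:hall} have counterparts in
\cite[Lemmas 3.1 and 3.2]{MT}, and $M!$-th powers are used in a similar way in
\cite[\S 3]{M1}.

None of the results just mentioned is assumed. Beyond a first course in group
theory, the reader needs only the three textbook facts stated at the start of
the next section.

\section{Preliminary lemmas} \label{sec:preliminary}

All groups are finite. For a group $H$ and a positive integer $n$, we write $H'$
for the derived subgroup and $H^n$ for the subgroup generated by all $n$-th
powers. Thus $H^n$ is characteristic in $H$, and the exponent of $H/H^n$ divides
$n$. If $B$ is a subgroup of index at most $M$ in $H$, the action on the cosets
of $B$ shows that $H^{M!}\subseteq B$.

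The three facts we quote are the following.

\begin{itemize}
\item \emph{The transfer} \cite[\S\S 5A, 5B]{isa}. For an abelian subgroup $A$ of
$H$ there is a homomorphism $V\colon H\to A$ such that each $V(x)$ has the form
$\prod_j t_jx^{r_j}t_j^{-1}$, where $t_j\in H$, each factor lies in $A$, and
$\sum_j r_j=[H:A]$.
\item \emph{Burnside's theorem} \cite[Theorem 5.13]{isa}. If $Q$ is a Sylow
$q$-subgroup of $H$ and $\N_H(Q)=\C_H(Q)$, then $H=LQ$ for a normal subgroup $L$
of order prime to $q$.
\item \emph{Wielandt's theorem} \cite{wielandt}, \cite[9.1.10]{robinson}. If
$\sigma$ is a set of primes and $H$ has an abelian Hall $\sigma$-subgroup $A$,
then every $\sigma$-subgroup of $H$ lies in a conjugate of $A$.
\end{itemize}

Both lemmas of this section are classical.

\begin{lem} \label{le:transfer}
Let $A$ be an abelian subgroup of $H$, and let $x\in A\cap H'$. Suppose either
that $x\in\Z(H)$, or that $A$ is a Hall subgroup of $H$ and $\N_H(A)$
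centralizes $x$. Then $x^{[H:A]}=1$.
\end{lem}

\begin{proof}
We claim that if $y$ is a power of $x$, $t\in H$, and $w=tyt^{-1}$ lies in $A$,
then $w=y$. This is clear in the first case. In the second, $A$ and $tAt^{-1}$
are abelian Hall subgroups of $\C_H(w)$ of the same order, so Wielandt's theorem
gives $c\in\C_H(w)$ with $ct\in\N_H(A)$. Then $y=(ct)y(ct)^{-1}=w$.
By the claim, $V(x)=x^{[H:A]}$. Since $A$ is abelian, $V$ is trivial on $H'$.
\end{proof}

\begin{lem}[{see \cite[\S 4]{breuillard}}] \label{le:fractions}
Let $k\ge0$, and let $b,s,a_1,\dots,a_k$ be positive integers with $a_i<s$ for
all $i$. If
$$
b\left(\frac1{a_1}+\dots+\frac1{a_k}-\frac1s\right)
$$
is an integer, then $s$ is bounded in terms of $k$ and $b$.
\end{lem}

\begin{proof}
If $k=0$, then $s$ divides $b$. Otherwise the displayed integer is positive, so
the least of the $a_i$, say $a_k$, is at most $kb$. Now $a_1,\dots,a_{k-1}$
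satisfy the hypothesis with $ba_k\le kb^2$ in place of $b$, and induction on $k$
applies.
\end{proof}

\section{Results} \label{sec:results}

The following assumptions and notation are in force in every statement of this
section.

\begin{hyp}
The set $\mathcal C$ of finite groups is subgroup-closed, and
$\mathcal T=\mathcal T(\mathcal C)$ has the property $\mathcal J(M,d)$. We put
$$
m=M!,\qquad e=m^3,\qquad K=me^d.
$$
\end{hyp}

In particular, $T^m$ is abelian and $d$-generated for each $T\in\mathcal T$,
because it lies in a $d$-generated abelian group.

\begin{lem} \label{le:local}
The following hold for every $G\in\mathcal C$.
\begin{enumerate}
\item If $G$ is nilpotent, then $G^m$ is abelian and $d$-generated.
\item A quotient of $G$ of exponent dividing $n$ has order dividing $mn^d$.
\item If $A$ is an abelian subgroup of $G$, then $\N_G(A)/\C_G(A)$ has exponent
dividing $e$ and order at most $K$.
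\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $G^m$ is the direct product of the groups $P^m$, where $P$ runs over
the Sylow subgroups of $G$, and the factors have coprime orders.

(2) A Sylow subgroup of the quotient is the image of a Sylow subgroup of $G$. It
therefore has a $d$-generated abelian subgroup of index at most $M$. The order
of this subgroup divides $n^d$, and its index divides $m$.

(3) By (2), only the exponent needs attention. It suffices to show that $g^e$
centralizes $Q$ when $g\in\N_G(A)$ has prime power order and $Q$ is a Sylow
subgroup of $A$. The group $\langle g\rangle Q$ is in $\mathcal T$, so it has an
abelian subgroup $B$ of index at most $M$. Then $g^m\in B$ centralizes
$Q_0=Q\cap B$. As $|Q/Q_0|\le M$, the element $u=g^{m^2}$ acts trivially on
$Q/Q_0$ as well. For $a\in Q$, write $uau^{-1}=ac$ with $c\in Q_0$. Since $u$
fixes $a^m\in Q_0$, we have $c^m=1$. Hence $u^mau^{-m}=ac^m=a$, and $u^m=g^e$.
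\end{proof}

\begin{lem} \label{le:derived}
Let $G\in\mathcal C$, and suppose that $(G')^n$ is abelian. Then $G^{mr}$ is
abelian, where $r=e\cdot(mn^d)!$.
\end{lem}

\begin{proof}
Put $A=(G')^n$ and $D=\C_G(A)\cap\C_G(G'/A)$. By Lemma \ref{le:local}, $G^e$
centralizes $A$ and $|G'/A|\le mn^d$, so $G^r\subseteq D$. We have
$[D,D]\subseteq G'$, $[G',D]\subseteq A$ and $[A,D]=1$. Thus $D$ is nilpotent,
and $D^m$ is abelian.
\end{proof}

We come to the counting argument.

\begin{lem} \label{le:counting}
Let $G\in\mathcal C$, and let $n$ be a multiple of $e$. Suppose that $\C_G(z)^n$
is abelian for every $z\in G$ with $z^n\ne1$. Then $G^{n'}$ is abelian for some
positive integer $n'$ depending only on $n$, $M$ and $d$.
\end{lem}

\begin{proof}
Put $X=\{x\in G: x^{n^5}\ne1\}$ and $b=mn^{5d}$. By Lemma \ref{le:local}(2), a
subgroup of $G$ disjoint from $X$ has order dividing $b$.

\emph{Step 1: a partition of $X$.}
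For $x,y\in X$, write $x\sim y$ if $[x^{n^2},y^{n^2}]=1$. Suppose that
$x\sim w\sim y$. Applying the hypothesis to $z=w^{n^2}$, then to $z=x^{n^3}$,
and then to $z=y^{n^4}$, we obtain in turn
$$
[x^{n^3},y^{n^3}]=1,\qquad [x^{n},y^{n^4}]=1,\qquad [x^{n^2},y^{n}]=1.
$$
So $x\sim y$, and $\sim$ is an equivalence relation. The group $G$ acts by
conjugation on the set $\Omega$ of equivalence classes.

Let $N_E$ be the stabilizer of $E\in\Omega$. We claim that
\begin{equation} \label{eq:stabilizer}
N_E\cap X=E\qquad\text{and}\qquad (N_E)^{n^2}\text{ is abelian.}
\end{equation}
An element of $E$ centralizes itself and so stabilizes $E$; thus
$E\subseteq N_E$. Next, $N_E$ normalizes the abelian group
$\langle x^{n^2}:x\in E\rangle$. Fixing $x\in E$, we get
$(N_E)^n\subseteq\C_G(x^{n^2})$ from Lemma \ref{le:local}(3). Hence every element
of $N_E\cap X$ is equivalent to $x$, and the hypothesis for $z=x^{n^2}$ shows
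that $(N_E)^{n^2}$ is abelian.

\emph{Step 2: $G$ has at most $2b^2$ orbits on $\Omega$.}
The abelian group $B=(N_E)^{n^2}$ has index at most $b$ in $N_E$, by
Lemma \ref{le:local}(2). The set $B\setminus X$ is a subgroup, so it has at most
$b$ elements, while $B\cap X\subseteq E$. Therefore
$|N_E|\le b(b+|E|)\le2b^2|E|$. The classes in the orbit of $E$ thus contain
$[G:N_E]\,|E|\ge|G|/(2b^2)$ elements in all, and the assertion follows.

\emph{Step 3: $|G|$ divides $b(|\Omega|-1)$.}
It is enough to check that the order of each Sylow subgroup $P$ divides this
number. If $P\cap X$ is empty, then $|P|$ divides $b$. Otherwise, as $P^m$ is
abelian, $P\cap X$ lies in a single class $E$, and so $P$ fixes $E$. For any
other class $F$, the group $P\cap N_F$ is disjoint from $X$ by
\eqref{eq:stabilizer}, so $|P|$ divides $b\,[P:P\cap N_F]$. Now sum over the
orbits of $P$ on $\Omega\setminus\{E\}$.

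To finish, let $a_1,\dots,a_k$ be the orders of the stabilizers $N_E$, one for
each orbit of $G$ on $\Omega$, so that $|\Omega|=\sum_i|G|/a_i$. If some $a_i$
equals $|G|$, then $G^{n^2}$ is abelian by \eqref{eq:stabilizer}. If not, then
by Steps 2 and 3, Lemma \ref{le:fractions} with $s=|G|$ gives $|G|\le c$ for an
integer $c$ depending only on $b$. In both cases we may take $n'=n^2\cdot c!$.
\end{proof}

It remains to limit the depth of the induction on centralizers. For this we need
to know that many Sylow subgroups for large primes can be chosen to commute.

\begin{lem} \label{le:hall}
Let $G\in\mathcal C$, and let $\pi$ be a finite set of primes greater than $2K$.
Then $G$ has an abelian Hall $\sigma$-subgroup for some $\sigma\subseteq\pi$
with $|\sigma|\ge|\pi|/(2K)$.
\end{lem}

\begin{proof}
Let $q\in\pi$, and let $Q$ be a Sylow $q$-subgroup of $G$. Since $q>M$, the
group $Q=Q^m$ is abelian. Call $x\in Q$ \emph{regular} if no nontrivial element
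of $\N_G(Q)/\C_G(Q)$ fixes $x$. Each such element fixes at most $|Q|/q$ points,
and there are fewer than $K$ of them. So at least half of the elements of $Q$
are regular.

We claim that $\C_G(x)=\C_G(Q)$ for regular $x$. By Burnside's theorem,
$\C_G(x)=LQ$ with $L$ normal in $\C_G(x)$ and of order prime to $q$. For each
prime $r$ dividing $|L|$, the number of Sylow $r$-subgroups of $L$ is prime to
$q$, so $Q$ normalizes one of them, say $R$. Then $T=QR\in\mathcal T$, and $Q$
is a Sylow subgroup of the abelian normal subgroup $T^m$. Hence $Q$ is normal in
$T$ and $[Q,R]\subseteq Q\cap R=1$. So $Q$ centralizes $L$, which proves the
claim.

Let $Y_q$ be the set of those $g\in G$ for which $\Z(\C_G(g))$ contains a Sylow
$q$-subgroup of $G$. That Sylow subgroup is then determined by $g$. As $g$ runs
through a coset of $Q$ in $\C_G(Q)$, its $q$-part $g_q$ runs through $Q$. When
$g_q$ is regular, we have
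$$
Q\subseteq\C_G(g)\subseteq\C_G(g_q)=\C_G(Q),
$$
so $Q\subseteq\Z(\C_G(g))$. Summing over the conjugates of $Q$ gives
$$
|Y_q|\ge[G:\N_G(Q)]\cdot\frac{|\C_G(Q)|}{2}\ge\frac{|G|}{2K}.
$$
By averaging, there is some $g\in G$ for which $\sigma=\{q\in\pi:g\in Y_q\}$ has
at least $|\pi|/(2K)$ elements. The Hall $\sigma$-subgroup of $\Z(\C_G(g))$ is
as required.
\end{proof}

For a sequence $x_1,\dots,x_k$ of elements of $G$, put $H_0=G$ and
$H_i=\C_G(x_1,\dots,x_i)$. We call the sequence a \emph{chain} of length $k$ in
$G$ if
$$
x_i\in H_{i-1}'\quad\text{and}\quad x_i^m\ne1\qquad(1\le i\le k).
$$
The terms of a chain commute with each other. A chain remains a chain if we
delete some terms, or if we replace a term by a power $y$ of it with $y^m\ne1$,
because these operations can only enlarge the centralizers involved.

\begin{lem} \label{le:chains}
Every chain in a group $G\in\mathcal C$ has length at most
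$$
C_1=2K(1+\log_2K)(d+\log_2K).
$$
\end{lem}

\begin{proof}
Let $x_1,\dots,x_k$ be a chain. Passing to powers, we may assume that each $x_i$
is a $p_i$-element with $x_i^{p_im}=1$, for some prime $p_i$. We first treat two
special cases.

Suppose that all the $p_i$ equal one prime $p$. The element $x_i$ is central in
$H_i$. So a Sylow $p$-subgroup of $H_i$ has an abelian subgroup $A$ of index at
most $M$ that contains $x_i$. The $p$-part of $[H_i:A]$ divides $m$, so
$x_i^{[H_i:A]}\ne1$, and Lemma \ref{le:transfer} gives $x_i\notin H_i'$. All
later terms lie in $H_i'$, whence $x_i\notin\langle x_{i+1},\dots,x_k\rangle$.
The abelian $p$-group $\langle x_1,\dots,x_k\rangle$ therefore has order at
least $p^k$. Its exponent divides $pm$, so Lemma \ref{le:local}(2) gives
$p^k\le m(pm)^d\le p^dK$. Thus $k\le d+\log_2K$.

Suppose instead that the $p_i$ are distinct and that $G$ has an abelian Hall
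$\{p_1,\dots,p_k\}$-subgroup $A$. By Wielandt's theorem we may assume that $A$
contains every $x_i$. Then $A\subseteq\C_G(A)\subseteq H_k$. We have
$x_i\in H_{i-1}'$ and $x_i^{[H_{i-1}:A]}\ne1$, so by Lemma \ref{le:transfer} the
group $\N_{H_{i-1}}(A)$ does not centralize $x_i$. Hence
$$
\N_G(A)\supsetneq\N_{H_1}(A)\supsetneq\dots\supsetneq\N_{H_k}(A)\supseteq\C_G(A),
$$
and $k\le\log_2K$ by Lemma \ref{le:local}(3).

In general, let $\pi$ be the set of those $p_i$ that exceed $2K$, and take
$\sigma\subseteq\pi$ as in Lemma \ref{le:hall}. Keeping one term for each prime
in $\sigma$, we are in the second case, so $|\pi|\le2K|\sigma|\le2K\log_2K$.
Thus at most $2K(1+\log_2K)$ different primes occur among the $p_i$. By the
first case, each occurs at most $d+\log_2K$ times.
\end{proof}

\begin{teo} \label{te:main}
Under the Standing Hypotheses, $\mathcal C$ has the property $\mathcal J(C_0,d)$
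for an integer $C_0$ that depends only on $M$ and $d$.
\end{teo}

\begin{proof}
For each $k\ge0$ we construct a multiple $n_k$ of $e$, depending only on $k$,
$M$ and $d$, such that $G^{n_k}$ is abelian whenever $G\in\mathcal C$ has no
chain of length $k$. Every group has the empty chain, so we may take $n_0=e$.

Suppose that $n_k$ has been found and that $G\in\mathcal C$ has no chain of
length $k+1$. Let $z\in G'$ with $z^{n_k}\ne1$. Placing $z$ in front of a chain
in $\C_G(z)$ produces a chain in $G$, so $\C_G(z)$ has no chain of length $k$.
Hence $\C_G(z)^{n_k}$ is abelian, and so is $\C_{G'}(z)^{n_k}$. We can therefore
apply Lemma \ref{le:counting} to $G'$, and then Lemma \ref{le:derived} to $G$.
This yields $n_{k+1}$.

Now let $n=n_k$, where $k$ is the least integer greater than $C_1$. By
Lemma \ref{le:chains}, $G^n$ is abelian for every $G\in\mathcal C$. Its subgroup
$A=(G^n)^m$ is $d$-generated by Lemma \ref{le:local}(1). The exponent of $G/A$
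divides $nm$, so Lemma \ref{le:local}(2) gives $[G:A]\le C_0$, where
$C_0=m(nm)^d$.
\end{proof}

\end{document}
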